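\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gh}{\Gamma_h}
\newcommand{\tdel}{\widetilde{\Delta}_{\Gamma_h}}
\newcommand{\Eh}{\mathcal E_h}
\newcommand{\Kh}{\mathcal K_h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dih}{\operatorname{div}_{\Gamma_h}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\eps}{\varepsilon}
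\newcommand{\wg}{\mathfrak w}
\newcommand{\bk}{\bar\kappa}
\newcommand{\bs}{\bar s}
\newcommand{\mean}[1]{\{\!\{#1\}\!\}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Convergence of discrete Willmore minimizers]{Convergence of Discrete Willmore Minimizers on Polyhedral and Parametric Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Willmore problem can be solved in every genus by minimizing a discrete bending energy over continuous triangulated surfaces.
The analysis covers the classical polyhedral energies of Hsu, Kusner and Sullivan, of J\"ulicher, and of Dziuk. On meshes of degree $r\ge2$ it covers the energy generated by the reconstructed surface Laplacian, with any penalty parameter $\beta>0$.
The main result is a comparison theorem. Near each shape-regular discrete surface of bounded energy and genus there is a smooth surface whose Willmore energy exceeds the discrete one by at most $\mathcal O(\eps^2)$. Here $\eps$ is a small, scale-invariant resolution parameter, comparable to the largest dihedral angle on a quasi-uniform polyhedron. No underlying smooth surface is assumed.
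In particular, polyhedral tori have energy at least $2\pi^2-C\eps^2$.
Under a constraint on $\eps$, the minimal energies with $N$ elements converge at the rate $\mathcal O(N^{-1})$, and the minimizers subconverge to smooth Willmore minimizers modulo M\"obius transformations.
An example shows that the rate is sharp and that the constraint cannot be omitted.
\end{abstract}

\maketitle

%=======================================================================
\section{Introduction}
%=======================================================================
Bending energies of closed surfaces govern the shapes of lipid membranes, serve as regularizers in geometry processing, and are a central object of conformal geometry \cite{helfrich,hks,marquesneves}.
The model case is the Willmore energy
\[
  W(\Sigma)=\frac14\int_\Sigma H^2=\frac14\norm{\Delta_\Sigma\operatorname{id}}_{L^2(\Sigma)}^2 ,
\]
which is the surface biharmonic energy with the surface itself as the unknown.
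Its infimum $\wg_g$ over closed surfaces of genus $g$ is attained \cite{simon,bauerkuwert}, and $\wg_1=2\pi^2$ \cite{marquesneves}.
Much of what is believed about minimizers of higher genus, and about vesicle shapes, comes from computations in which a discrete analogue $W_h$ is minimized over triangulated surfaces.
The standard choices are the cotangent energy used by Hsu, Kusner and Sullivan \cite{hks}, the dihedral-angle energy of J\"ulicher \cite{julicher}, and the finite element energy of Dziuk \cite{dziuk}.

To our knowledge, convergence of the minimizers has not been proved for any of these energies, and the known results point the other way.
The cotangent mean curvature of inscribed polyhedra converges in $H^{-1}$ but in general not in $L^2$ \cite{hpw}.
Chen, Yu, Brogan, Kusner, Yang and Zigerelli \cite{chen} showed that unrestricted minimization of polyhedral Willmore energies fails, whereas conforming subdivision surfaces succeed.
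The closest positive results are those of Gladbach and Olbermann \cite{go1,go2}. They prove $\Gamma$-convergence for different energies, which discretize the full second fundamental form. Their competitors are uniformly Lipschitz graphs over a fixed surface or domain, and no rate is obtained.
Error estimates for Willmore flow \cite{kll} concern a neighborhood of a given smooth solution, so they do not exclude spurious discrete surfaces of lower energy.

On a given surface, nonconforming methods for the biharmonic energy are well understood \cite{larsson,yang}.
Yang \cite{yang} corrects the broken Laplace-Beltrami operator by a lifting of the conormal-flux jumps. He obtains stability for every penalty parameter $\beta>0$, and proposes to discretize nonlinear models by substituting this reconstructed operator for the exact one.
Substitution into $W$ gives a fourth discrete energy, defined on meshes of degree $r\ge2$.
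The analysis of \cite{yang}, like that of other surface finite element methods, starts from a smooth surface that the mesh approximates.
A discrete minimizer comes with no such surface. Our purpose is to construct one, with almost no increase in energy.

For a mesh $\Gh$ of size $h$, let $\Lambda$ be its largest discrete curvature and set $\eps:=\Lambda h$; see \eqref{eq:eps}.
On a quasi-uniform polyhedron, $\eps$ is comparable to the largest angle between adjacent face normals.
The main results are the following. They hold for all four energies, except that the example concerns the cotangent energy.
\begin{itemize}
\item \textit{Comparison with a smooth surface.} Every shape-regular $\Gh$ of genus $g$ with $\eps\le\eps_0$ lies within distance $Ch$ of a smooth immersed surface $\Sigma$ of genus $g$ such that
\[
  W(\Sigma)\le W_h(\Gh)+C\eps^2\bigl(W_h(\Gh)+g\bigr)
\]
(Theorem~\ref{thm:comparison}). The constants do not depend on $\Lambda$, the area, the genus, the number of elements, or the grading of the mesh.

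\item \textit{Discrete Willmore inequality.} Every shape-regular surface of genus $g$ satisfies $W_h\ge\wg_g-C\eps^2$. For $g=1$ this is a polyhedral version of the theorem of Marques and Neves.

\item \textit{Convergence of minimizers.} The minimum of $W_h$ over surfaces with at most $N$ elements and $\eps\le\eps_N$ lies between $\wg_g-C\eps_N^2$ and $\wg_g+CN^{-1}$, provided that $\eps_N\ge C_gN^{-1/2}$. If $\eps_N\to0$, the minimizers subconverge to smooth minimizers modulo M\"obius transformations (Theorem~\ref{thm:main}). For tori and $\eps_N\simeq N^{-1/2}$, their distance to a Clifford torus is $\mathcal O(N^{-1/2})$.

\item \textit{Sharpness.} The order $\eps^2$ is attained on the sphere, and without a restriction on $\eps$ the discrete minima do not converge to $\wg_0$.

\item \textit{Membrane energies.} The energy estimates extend to Helfrich-type models, and $W_h$ $\Gamma$-converges to the relaxed Willmore energy without any graph assumption.
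\end{itemize}

Comparing two variational problems through a sampling map and a reconstruction map is the strategy used in \cite{schumacher,scholtes} for minimal surfaces and elastic curves.
The difficulty here lies in the reconstruction. Smoothing at the mesh scale changes the bending energy by an amount of order one, so we use it only to obtain a reference surface.
We then move the reference surface until its mean curvature matches the discrete one. This step is a geometric version of the elliptic reconstruction of Makridakis and Nochetto \cite{makridakis}.
Its error is controlled by the full discrete curvature, which $W_h$ does not visibly bound. We obtain that bound from the Codazzi, Bochner and Gauss-Bonnet identities, combined with Galerkin orthogonality.

The paper is arranged as follows.
Section~2 describes the discrete surfaces and the reference surface.
Section~3 defines the energies and reduces them to a common form.
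Section~4 contains the comparison theorem and the error estimates.
Section~5 treats the example on the sphere, and Section~6 the extensions.
Section~7 concludes, and the appendix supplies the technical lemmas.

%=======================================================================
\section{Geometric approximations}
%=======================================================================
\subsection{Tangential calculus and the continuous problem}

All surfaces are closed, connected, oriented, and mapped into $\R^3$. Self-intersections are allowed, and integrals and intrinsic distances refer to the pulled-back metric.
For a smooth immersion with unit normal $\vn$, we write $A:=\nabla\vn$ for the shape operator and $H:=\tr A$.
Let $\wg_g$ be the infimum of $W$ over smooth immersions of genus $g$.
We use the following known facts.

\begin{theorem}[The smooth Willmore problem]\label{thm:smooth}
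\leavevmode
\begin{enumerate}
\item[(i)] We have $\wg_0=4\pi$ and $\wg_g<8\pi$, and $\wg_g$ is attained by a smooth embedded surface \cite{liyau,kusner,simon,bauerkuwert}.
\item[(ii)] Let $\Sigma_j$ be smooth immersed surfaces of genus $g\ge1$ with $W(\Sigma_j)\to\wg_g$. Then there are M\"obius maps $\mu_j:\R^3\cup\{\infty\}\to\mathbb S^3$ such that a subsequence of $\mu_j(\Sigma_j)$ converges in Hausdorff distance to a smooth embedded minimizer of genus $g$ \cite{kuwertschaetzle,bauerkuwert,riviere}.
\item[(iii)] We have $\wg_1=2\pi^2$, and every $W^{2,4}$ immersed torus with this energy is a M\"obius image of the Clifford torus \cite{marquesneves,riviere}. At such a torus, the second variation of $W$ is $H^2$-coercive on the $L^2$-orthogonal complement of the normal components of conformal Killing fields \cite{weiner}.
\end{enumerate}
\end{theorem}

If $X_0$ is a smooth immersion and $\varphi$ is a small Lipschitz function, then the normal graph $X_0+\varphi\vn$ has metric tensor and normal direction
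\begin{equation}\label{eq:graph}
  (I+\varphi A)^2+\nabla\varphi\otimes\nabla\varphi
  \qquad\text{and}\qquad
  \vn-(I+\varphi A)^{-1}\nabla\varphi .
\end{equation}

\subsection{Parametric surfaces}

Let $M$ be a triangulated surface with elements $\Kh$ and edges $\Eh$.
A \emph{parametric surface} $\Gh$ of degree $r\ge1$ is a continuous map $X:M\to\R^3$ whose element maps $F_K$, defined on the reference triangle $\widehat T$, are polynomials of degree at most $r$.
For $r=1$ we call $\Gh$ a polyhedron.
We set $h_K:=|K|^{1/2}$ and $h:=\max_Kh_K$, and $h_E$ is the length of $E$.

\begin{assumption}[Shape regularity]\label{ass:shape}
For a fixed $\sigma\ge1$, we have
\[
  \sigma^{-1}h_K|\xi|\le|DF_K(\widehat x)\xi|\le\sigma h_K|\xi|
  \qquad\forall K\in\Kh,\ \widehat x\in\widehat T,\ \xi\in\R^2,
\]
and the angles at each vertex add up to at most $3\pi$.
\end{assumption}

This assumption is in force throughout. It bounds the valence of the vertices and makes the sizes of touching elements comparable.
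Unless stated otherwise, the constants in $\lesssim$ and $\simeq$ depend only on $\sigma$, $r$, and the penalty parameter $\beta$ introduced below.

Let $\vn_h$, $A_h$ and $H_h$ be the elementwise normal, shape operator and mean curvature.
On $E=K^+\cap K^-$, let $\vnu^\pm$ be the outward conormals and let $\theta_E\in(-\pi,\pi]$ be the signed angle between $\vn_h^+$ and $\vn_h^-$.
The conormal-flux jump of $X$ is
\begin{equation}\label{eq:J}
  J_E:=\vnu^++\vnu^-=2\sin(\theta_E/2)\,\vn_E,
\end{equation}
where $\vn_E$ is the unit bisector of $\vn_h^\pm$.
Integration by parts gives, for $\eta\in H^1(\Gh)^3$,
\begin{equation}\label{eq:firstvar}
  \int_{\Gh}\dih\eta=\int_{\Gh}H_h\vn_h\cdot\eta+\sum_{E\in\Eh}\int_EJ_E\cdot\eta .
\end{equation}

\begin{definition}[Resolution]
The largest discrete curvature and the resolution of $\Gh$ are
\begin{equation}\label{eq:eps}
  \Lambda:=\max\Bigl\{\norm{A_h}_{L^\infty(\Gh)},\ \max_{E\in\Eh}h_E^{-1}\norm{\theta_E}_{L^\infty(E)}\Bigr\},
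  \qquad
  \eps:=\Lambda h .
\end{equation}
\end{definition}

The number $\eps$ is computable from the mesh and invariant under dilations.

\subsection{A smooth reference surface}\label{sec:reference}

We dilate $\Gh$ so that
\begin{equation}\label{eq:normalization}
  \Lambda=1,\qquad h=\eps\le\eps_0,
\end{equation}
where $\eps_0=\eps_0(\sigma,r,\beta)$ is small.
The area may now be arbitrarily large, so no constant is allowed to depend on it.
The next lemma is proved in the appendix.

\begin{lemma}[Reference surface]\label{lem:reference}
Assume \eqref{eq:normalization}. There are a smooth structure on $M$, a smooth immersion $X_0:M\to\R^3$ with normal $\vn$ and shape operator $A$, and a Lipschitz function $d$ such that $X=X_0+d\vn$.
Denote this immersed surface by $\Sigma_0$, and define the piecewise constant function
\[
  \kappa_0|_K:=\norm{A}_{L^\infty(K)}+h\norm{\nabla A}_{L^\infty(K)}
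  +h^{-1}\norm{\nabla d}_{L^\infty(K)}+h^{-2}\norm{d}_{L^\infty(K)} .
\]
Then $\kappa_0\lesssim1$ and
\begin{equation}\label{eq:kappa0}
  \norm{\kappa_0}_2\lesssim h^{-1}\norm{\vn_h-\xi}_2+\norm{\nabla\xi}_2
  \qquad\forall\xi\in H^1(\Sigma_0)^3 .
\end{equation}
\end{lemma}

Here and below, $\nabla$, $\Delta$, the $L^p$-norms $\norm{\cdot}_p$, and integrals without a domain refer to $\Sigma_0$.
By \eqref{eq:graph}, the metric tensor $G_h$ and the normal of $\Gh$ satisfy
\begin{equation}\label{eq:geom}
  |G_h-I|\lesssim h^2\kappa_0,\qquad
  |\vn_h-\vn|\lesssim h\kappa_0,\qquad
  |\vn_h-\vn+\nabla d|\lesssim h^2\kappa_0 .
\end{equation}
Near each element, $d$ extends as the signed distance to a sheet of $\Sigma_0$, and $X_0=\pi\circ X$, where $\pi$ is the closest-point projection onto that sheet. With $P:=I-\vn\otimes\vn$, we have on the element
\begin{equation}\label{eq:projection}
  |D^2d-A|\lesssim h^2|A|,\qquad |D\pi-P|\lesssim h^2,\qquad |D^2\pi|\lesssim|A|+|d||\nabla A|\lesssim1 .
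\end{equation}

%=======================================================================
\section{Discrete bending energies}
%=======================================================================
\subsection{Definition of the energies}

Let $r=1$. For a vertex $z$ with hat function $\phi_z$ and star $\omega_z$, set
\[
  m_z:=\int_{\Gh}\phi_z,\qquad
  \vb_z:=\frac12\sum_{E\ni z}h_EJ_E,\qquad
  \vartheta_z:=\frac12\sum_{E\ni z}h_E\theta_E .
\]
By \eqref{eq:firstvar}, $\vb_z$ is the gradient of the area with respect to the vertex, which is given by the cotangent formula \cite{pinkall}.
Let $\mathbf H_h$ be the continuous piecewise linear vector field with $\int_{\Gh}\mathbf H_h\phi_z=\vb_z$ for all $z$.
The energies of \cite{hks}, \cite{julicher} and \cite{dziuk} are, in this order,
\begin{equation}\label{eq:polyhedral}
  W_h^{\rm C}:=\frac14\sum_z\frac{|\vb_z|^2}{m_z},\qquad
  W_h^{\rm J}:=\frac14\sum_z\frac{\vartheta_z^2}{m_z},\qquad
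  W_h^{\rm D}:=\frac14\norm{\mathbf H_h}_{L^2(\Gh)}^2 .
\end{equation}
For functions $q,\varphi$ that are linear on $K$, a direct computation gives
\begin{equation}\label{eq:lumping}
  \frac{|K|}3\sum_{z\in K}q(z)\varphi(z)-\int_Kq\varphi
  =\frac{|K|}{12}\sum_{\{z,y\}\subset K}\bigl(q(z)-q(y)\bigr)\bigl(\varphi(z)-\varphi(y)\bigr).
\end{equation}
Thus the lumped mass matrix dominates the consistent one, and $W_h^{\rm C}\le W_h^{\rm D}$.

Now let $r\ge2$. Let $Q_h$ be the space of discontinuous mapped polynomials of degree $r-2$, with $L^2$ projection $\Pi_h$, and let $\mean{\cdot}$ denote the edge average.
Following \cite{yang}, define $R_hJ\in Q_h^3$ by
\[
  \int_{\Gh}R_hJ\cdot\eta=\sum_{E\in\Eh}\int_EJ_E\cdot\mean{\eta}\qquad\forall\eta\in Q_h^3 .
\]
The reconstructed Laplacian of $X$ is $\tdel X=-H_h\vn_h-R_hJ$. For a fixed $\beta>0$ we set
\begin{equation}\label{eq:WR}
  W_h^{\rm R}:=\frac14\norm{\tdel X}_{L^2(\Gh)}^2+\beta\sum_{E\in\Eh}h_E^{-1}\norm{J_E}_{L^2(E)}^2 .
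\end{equation}

From now on, $W_h$ denotes any one of the energies \eqref{eq:polyhedral} and \eqref{eq:WR}. All of them are invariant under dilations.
The same holds for the normalized enclosed volume and total mean curvature,
\[
  \mathsf v:=\frac1{3|\Gh|^{3/2}}\int_{\Gh}X\cdot\vn_h,\qquad
  \mathsf m:=\frac{\mathsf M}{|\Gh|^{1/2}},\qquad
  \mathsf M:=\int_{\Gh}H_h+\sum_{E\in\Eh}\int_E\theta_E .
\]
These formulas also define $\mathsf v$, $\mathsf m$ and $\mathsf M$ for smooth surfaces.

\subsection{The first variation in the normal direction}

\begin{lemma}[Edge and vertex curvatures]\label{lem:vertex}
Let $\vn$ be a Lipschitz unit vector field on $\Gh$ such that $t|_K:=\norm{\vn_h-\vn}_{L^\infty(K)}\le1/2$ for all $K$. Then
\begin{equation}\label{eq:total}
  \Bigl|\mathsf M-\int_{\Gh}\dih\vn\Bigr|\lesssim\Lambda\int_{\Gh}t^2 .
\end{equation}
If $r=1$, then for every vertex $z$ and for $c_z\in\{\vb_z\cdot\vn(z),\vartheta_z\}$,
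\begin{equation}\label{eq:vertex}
  \Bigl|c_z-\int_{\Gh}\dih(\phi_z\vn)\Bigr|\lesssim\Lambda\int_{\omega_z}t^2,
  \qquad
  |\vb_z\times\vn(z)|\lesssim\Lambda\int_{\omega_z}t .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_E$ be the larger of the two values of $t$ next to $E$.
On $E$ we have $|\theta_E|+|\vn_E-\vn|\lesssim t_E$ and $|\theta_E|\le\Lambda h_E$.
Since $\vn_E\cdot\vn=1-\frac12|\vn_E-\vn|^2$, formula \eqref{eq:J} gives
\[
  |J_E\cdot\vn-\theta_E|\lesssim\Lambda h_Et_E^2,\qquad |J_E\times\vn|\lesssim\Lambda h_Et_E
\]
at every point of $E$, including its endpoints.
Likewise $|H_h\vn_h\cdot\vn-H_h|\lesssim\Lambda t^2$.
The claims follow from \eqref{eq:firstvar} with $\eta=\vn$ and $\eta=\phi_z\vn$, because $h_E^2\simeq|K^\pm|$ and, for $r=1$, $\int_E\phi_z=h_E/2$.
\end{proof}

For a normal graph $X=X_0+d\vn$ with $|A|\lesssim1$, we have
\begin{equation}\label{eq:divformula}
  \dih(\varphi\vn)=G_h^{ij}\,\partial_iX\cdot\partial_j(\varphi\vn)
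  =G_h^{ij}\bigl(\partial_id\,\partial_j\varphi+\varphi(A+dA^2)_{ij}\bigr)
\end{equation}
in an orthonormal frame of $\Sigma_0$. Hence, by \eqref{eq:graph},
\begin{equation}\label{eq:normalvar}
  \Bigl|\int_{\Gh}\dih(\varphi\vn)-\int(\nabla d\cdot\nabla\varphi+H\varphi)\Bigr|
  \lesssim\int\bigl(|d|+|\nabla d|^2\bigr)\bigl(|\varphi|+|\nabla d||\nabla\varphi|\bigr).
\end{equation}

\subsection{Reduction to a scalar curvature}

The next lemma contains all that the lower bound requires of $W_h$.
Let $V$ be the space of continuous piecewise linear functions if $r=1$, and let $V:=H^1(\Sigma_0)$ if $r\ge2$.

\begin{lemma}[Scalar mean curvature]\label{lem:scalar}
Assume \eqref{eq:normalization}. There are functions $q$ and $s\ge0$ with $|q|+s\lesssim1$, and a constant $c\simeq1$, such that
\begin{equation}\label{eq:qenergy}
  \norm{q}_2^2+c\norm{s}_2^2\le4(1+Ch^2)W_h
\end{equation}
and, with $\kappa:=\kappa_0+|q|+s$,
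\begin{equation}\label{eq:weak}
  \Bigl|\int\bigl(\nabla d\cdot\nabla\varphi+(H-q)\varphi\bigr)\Bigr|
  \lesssim\int(h^2\kappa+hs)\bigl(|\varphi|+|\nabla\varphi|\bigr)
  \qquad\forall\varphi\in V .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:geom} and \eqref{eq:normalvar}, it suffices to find bounded $q$ and $s$ with
$\norm q_{L^2(\Gh)}^2+c\norm s_{L^2(\Gh)}^2\le4W_h$ and
\begin{equation}\label{eq:weak2}
  \Bigl|\int_{\Gh}\bigl(\dih(\varphi\vn)-q\varphi\bigr)\Bigr|
  \lesssim\int(h^2\kappa_0+hs)\bigl(|\varphi|+|\nabla\varphi|\bigr).
\end{equation}

Let $r=1$. Define $q\in V$ by $q(z):=c_z/m_z$, where $c_z=\vartheta_z$ for $W_h^{\rm J}$ and $c_z=\vb_z\cdot\vn(z)$ otherwise. Let $s|_K$ be the oscillation of $q$ on $K$.
Since $|c_z|\le\sum_{E\ni z}h_E^2\lesssim m_z$, both functions are bounded.
By \eqref{eq:lumping},
\[
  \norm q_{L^2(\Gh)}^2+\tfrac1{12}\norm s_{L^2(\Gh)}^2\le\sum_zm_zq(z)^2\le4W_h,
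  \qquad
  \Bigl|\sum_zc_z\varphi(z)-\int_{\Gh}q\varphi\Bigr|\lesssim\int hs|\nabla\varphi| .
\]
By \eqref{eq:vertex} and \eqref{eq:geom}, the sum $\sum_zc_z\varphi(z)$ differs from $\int_{\Gh}\dih(\varphi\vn)$ by at most $C\sum_z|\varphi(z)|\int_{\omega_z}h^2\kappa_0\lesssim\int h^2\kappa_0|\varphi|$. This proves \eqref{eq:weak2}.

Let $r\ge2$. Set $q:=-\vn\cdot\tdel X$ and $s|_K:=h_K^{-1}\norm J_{L^\infty(\partial K)}$.
Scaling gives $|R_hJ|\lesssim s\lesssim1$, so $q$ is bounded.
On $E$, $|J_E|\simeq|\vn_h^+\times\vn_h^-|$ is comparable to the modulus of the polynomial
$h_E^{-4}(\partial_1F_{K^+}\times\partial_2F_{K^+})\times(\partial_1F_{K^-}\times\partial_2F_{K^-})$.
Its maximum is therefore comparable to its root mean square, and $\norm s_{L^2(\Gh)}^2\simeq\sum_Eh_E^{-1}\norm{J_E}_{L^2(E)}^2$. This gives the energy bound.
For $\eta\in H^1(\Gh)^3$, identity \eqref{eq:firstvar} and the scaled trace inequality in $L^1$ yield
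\begin{equation}\label{eq:liftingerror}
  \Bigl|\int_{\Gh}\bigl(\dih\eta+\tdel X\cdot\eta\bigr)\Bigr|
  =\Bigl|\sum_{E\in\Eh}\int_EJ_E\cdot\mean{\eta-\Pi_h\eta}\Bigr|
  \lesssim\int_{\Gh}hs|\nabla_{\Gh}\eta| .
\end{equation}
The choice $\eta=\varphi\vn$ gives \eqref{eq:weak2}.
\end{proof}

Mass lumping thus plays the same role for polyhedra as the jump penalty does for $r\ge2$. Each causes a first-order consistency error $hs$, and each supplies a term $\norm s_2^2$ that will absorb it.

%=======================================================================
\section{Error estimates}
%=======================================================================
\subsection{Elliptic reconstruction}

In Sections~4.1 and~4.2 we assume \eqref{eq:normalization} and write
\[
  \bk:=\norm\kappa_2,\qquad \bs:=\norm s_2 .
\]
Since $\kappa\lesssim1$ and $\int|A|^2\ge\frac12\int H^2\ge8\pi$, we have
\begin{equation}\label{eq:kappabasic}
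  \norm\kappa_4^2\lesssim\bk,\qquad 1\lesssim\bk\lesssim|\Sigma_0|^{1/2}.
\end{equation}
To leading order, the normal graph of a function $w$ has mean curvature $H-\Delta w$. We therefore define $w$ by
\begin{equation}\label{eq:w}
  -\Delta w+w=q-H\quad\text{on }\Sigma_0 ,
\end{equation}
where the zeroth-order term makes the estimates independent of the area.
Set $e:=d-w$ and $a(e,\varphi):=\int(\nabla e\cdot\nabla\varphi+e\varphi)$.
By \eqref{eq:weak} and $|d|\le h^2\kappa$, the function $e$ satisfies the approximate Galerkin orthogonality
\begin{equation}\label{eq:galerkin}
  |a(e,\varphi)|\lesssim(h^2\bk+h\bs)\norm\varphi_{H^1}\qquad\forall\varphi\in V .
\end{equation}

\begin{lemma}[Estimates for the reconstruction]\label{lem:w}
For $p\in\{2,4\}$,
\begin{gather}
  \norm w_{W^{1,p}}\lesssim h\norm\kappa_p,\qquad \norm w_{W^{2,p}}\lesssim\norm\kappa_p,\label{eq:w1}\\
  \norm w_\infty+\norm{\nabla w}_\infty^2\lesssim h,\label{eq:w2}\\
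  \norm w_2+\norm{\nabla w}_4^2\lesssim h^2\bk+h\bs .\label{eq:w3}
\end{gather}
\end{lemma}

\begin{proof}
Let $I$ be the Cl\'ement interpolant on $\Gh$ if $r=1$, and the identity otherwise.
For $p\in\{2,4,\infty\}$ with conjugate exponent $p'$, it is bounded in $W^{1,p'}$ and satisfies $\norm{\varphi-I\varphi}_{p'}\lesssim h\norm{\nabla\varphi}_{p'}$.
We write a smooth function as $\varphi=(\varphi-I\varphi)+I\varphi$. For the first part we use $|q-H|\lesssim\kappa$, and for the second we use \eqref{eq:weak} and $|\nabla d|\le h\kappa$. This gives
\[
  \Bigl|\int(q-H)\varphi\Bigr|\lesssim h\norm\kappa_p\norm\varphi_{W^{1,p'}} .
\]
Lemma~\ref{lem:elliptic} now yields \eqref{eq:w1} and $\norm w_\infty\lesssim h$.
Since $\norm{\Delta w}_\infty\lesssim1$, estimate \eqref{eq:E1} with $\rho=h^{1/2}$ completes the proof of \eqref{eq:w2}.

For \eqref{eq:w3}, let $\psi$ solve $-\Delta\psi+\psi=e$, so that $\norm\psi_{H^2}\lesssim\norm e_2$.
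There is $\psi_h\in V$ with $\norm{\psi-\psi_h}_{H^1}\lesssim h\norm e_2$. For $r=1$ we take the Lagrange interpolant and use \eqref{eq:projection}, and for $r\ge2$ we take $\psi$ itself.
By \eqref{eq:galerkin},
\[
  \norm e_2^2=a(e,\psi-\psi_h)+a(e,\psi_h)\lesssim\bigl(h\norm e_{H^1}+h^2\bk+h\bs\bigr)\norm e_2 .
\]
We have $\norm e_{H^1}\lesssim h\bk$ by \eqref{eq:w1}, and $\norm d_2\le h^2\bk$. The bound for $\norm w_2$ follows.
Finally, $\norm{\nabla w}_4^2\lesssim h^2\bk$ by \eqref{eq:w1} and \eqref{eq:kappabasic}.
\end{proof}

\subsection{Stability}

The energy measures only the mean curvature, whereas $\bk$ measures all curvatures. The two are nevertheless comparable.

\begin{lemma}[Control of the full curvature]\label{lem:stability}
If $\eps_0$ is sufficiently small, then $\bk^2\lesssim W_h+g$, where $g$ is the genus of $M$.
\end{lemma}

\begin{proof}
Consider the symmetric tensor $B:=A-\nabla^2w$. By \eqref{eq:w}, its trace is $q-w$, so
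\[
  |B|^2=(q-w)^2-2\det A+2\operatorname{cof}A:\nabla^2w-2\det\nabla^2w .
\]
The Codazzi equation says that $\operatorname{cof}A$ is divergence-free, so the third term has integral zero.
The Gauss-Bonnet theorem gives $\int\det A=4\pi(1-g)$, and the Bochner identity gives $2\int\det\nabla^2w=\int\det A\,|\nabla w|^2$.
With \eqref{eq:w1} we obtain
\begin{equation}\label{eq:B}
  \norm B_2\lesssim\norm q_2+g^{1/2}+h\bk .
\end{equation}

Next, \eqref{eq:galerkin} and the proof of C\'ea's lemma show that
\[
  \norm e_{H^1}\lesssim\inf_{\varphi\in V}\norm{e-\varphi}_{H^1}+h^2\bk+h\bs .
\]
For $r\ge2$ the infimum is zero.
For $r=1$ we have $e=d-w\circ\pi$ on each flat element $K$. Its second derivative along a unit vector $\tau$ parallel to $K$ is
\[
  D^2d(\tau,\tau)-\nabla^2w(D\pi\,\tau,D\pi\,\tau)-\nabla w\cdot D^2\pi(\tau,\tau).
\]
By \eqref{eq:projection}, this differs from $B(P\tau,P\tau)$ by at most $C(h^2|A|+h^2|\nabla^2w|+|\nabla w|)$.
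The broken Hessian of $e$ therefore has $L^2$-norm at most $C(\norm B_2+h\bk)$, and we choose for $\varphi$ the Lagrange interpolant of $e$.
In both cases,
\begin{equation}\label{eq:cea}
  h^{-1}\norm e_{H^1}\lesssim\norm B_2+\bs+h\bk .
\end{equation}

We now apply \eqref{eq:kappa0} with $\xi:=\vn-\nabla w$.
The tangential part of $\nabla\xi$ is $B$, and its normal part has size $|A\nabla w|$.
Moreover, $|\vn_h-\xi|\lesssim|\nabla e|+h^2\kappa_0$ by \eqref{eq:geom}.
Together with \eqref{eq:B} and \eqref{eq:cea}, this gives
\[
  \bk\le\norm{\kappa_0}_2+\norm q_2+\bs\lesssim\norm q_2+\bs+g^{1/2}+h\bk .
\]
We absorb the last term and use \eqref{eq:qenergy}.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}[Comparison with a smooth surface]\label{thm:comparison}
There are $\eps_0,C>0$, depending only on $\sigma$, $r$ and $\beta$, with the following property.
Let $\Gh$ be a parametric surface of genus $g$ with $\eps\le\eps_0$, and set $Q:=(W_h(\Gh)+g)^{1/2}$.
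Then there are a smooth immersed surface $\Sigma$, given by $Y:M\to\R^3$, and a number $S\ge0$ such that
\begin{align}
  W(\Sigma)+S^2&\le W_h(\Gh)+C\eps^2Q^2,\label{eq:main-energy}\\
  |\mathsf v(\Sigma)-\mathsf v(\Gh)|+|\mathsf m(\Sigma)-\mathsf m(\Gh)|&\le C\eps(S+\eps Q),\label{eq:main-vm}\\
  \norm{Y-X}_{L^\infty}\le Ch,\qquad\norm{\vn_\Sigma-\vn_h}_{L^\infty}&\le C\eps^{1/2}.\label{eq:main-close}
\end{align}
The two metrics agree up to a factor $1+\mathcal O(\eps)$, and $h\le C\eps|\Gh|^{1/2}$. Moreover,
\begin{equation}\label{eq:main-reg}
  |\vn_\Sigma(x)-\vn_\Sigma(y)|\le C\bigl(\eps^{1/2}+\Lambda\dist_\Sigma(x,y)\bigr),
  \qquad
  \norm{A_\Sigma}_{L^4(\Sigma)}\le C\Lambda|\Gh|^{1/4}.
\end{equation}
\end{theorem}

\begin{proof}
All statements are invariant under dilations, so we assume \eqref{eq:normalization}. We set
\[
  Y:=X_0+w\vn,\qquad \delta:=|w|+|\nabla w|^2,\qquad D:=h^2\bk+h\bs .
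\]
By Lemma~\ref{lem:w}, $\norm\delta_\infty\lesssim h$ and $\norm\delta_2\lesssim D$.
By \eqref{eq:graph}, $Y$ is a $W^{2,4}$ immersion with metric $I+\mathcal O(\delta)$, and $|\vn_\Sigma-\vn|\lesssim|\nabla w|\lesssim h^{1/2}$.
This proves \eqref{eq:main-close}, the statement on the metrics, and the first part of \eqref{eq:main-reg}. The bound for $h$ follows from \eqref{eq:kappabasic}.

\medskip\noindent
\emph{Step 1: The curvature of $\Sigma$.}
In an orthonormal frame $\tau_1,\tau_2$ of $\Sigma_0$, the covariant Hessian of $Y$ is
\[
  \nabla^2_{ij}Y=-(B+wA^2)_{ij}\,\vn+\partial_iw\,A\tau_j+\partial_jw\,A\tau_i+w(\nabla_jA)\tau_i .
\]
We take the scalar product with $-\vn_\Sigma$, and use $\vn\cdot\vn_\Sigma=1+\mathcal O(\delta)$ and $|\nabla A|\lesssim h^{-1}$.
It follows that the second fundamental form of $\Sigma$ is $B+\mathcal O(\varrho)$, where
\[
  \varrho:=\delta\bigl(\kappa+|\nabla^2w|\bigr)+h^{-1}|w||\nabla w| .
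\]
Together with \eqref{eq:w1} and \eqref{eq:w2}, this gives the second part of \eqref{eq:main-reg}.
Taking the trace, we find
\begin{equation}\label{eq:HSigma}
  H_\Sigma=q-w+\mathcal O(\varrho).
\end{equation}
The same formula holds after multiplication of $H_\Sigma$ by the area density $1+\mathcal O(\delta)$ of $\Sigma$, or by its square root.
Lemma~\ref{lem:w} gives
\begin{equation}\label{eq:rho}
\begin{aligned}
  \norm\varrho_2&\lesssim\norm\delta_\infty\bigl(\bk+h^{-1}\norm{\nabla w}_2\bigr)\lesssim h\bk,\\
  \norm\varrho_1&\lesssim\norm\delta_2\bigl(\bk+h^{-1}\norm{\nabla w}_2\bigr)\lesssim D\bk .
\end{aligned}
\end{equation}

\medskip\noindent
\emph{Step 2: The energy.}
We square \eqref{eq:HSigma} and use $|q|\lesssim1$, \eqref{eq:w3} and \eqref{eq:rho}:
\begin{align*}
  4W(\Sigma)&\le\norm q_2^2+C\bigl(\norm q_2\norm w_2+\norm\varrho_1+\norm w_2^2+\norm\varrho_2^2\bigr)\\
  &\le\norm q_2^2+C\bigl(h^2\bk^2+h\bs\bk\bigr)
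  \le\norm q_2^2+\frac c2\bs^2+Ch^2\bk^2 .
\end{align*}
By \eqref{eq:qenergy} and Lemma~\ref{lem:stability}, this is \eqref{eq:main-energy} with $S^2:=c\bs^2/8$.

\medskip\noindent
\emph{Step 3: Area, volume and total mean curvature.}
The areas and enclosed volumes of $\Gh$ and $\Sigma$ differ from those of $\Sigma_0$ by at most $C\int(h^2\kappa+\delta)\lesssim|\Sigma_0|^{1/2}D$.
By \eqref{eq:total} and \eqref{eq:normalvar} with $\varphi=1$, the same bound holds for $\mathsf M(\Gh)-\int H$.
It also holds for $\mathsf M(\Sigma)-\int H$, by \eqref{eq:HSigma}, \eqref{eq:rho} and \eqref{eq:kappabasic}, since $\int(q-w)=\int H$.
We have $|\Sigma_0|\gtrsim1$ and $|\mathsf m(\Sigma_0)|\lesssim|\Sigma_0|^{1/2}$, and $|\mathsf v(\Sigma_0)|\lesssim1$ by the isoperimetric inequality.
Division by the appropriate powers of the areas therefore bounds the left-hand side of \eqref{eq:main-vm} by $CD$. Lemma~\ref{lem:stability} gives \eqref{eq:main-vm}.

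Finally, we replace $w$ by a smooth function that is sufficiently close to it in $W^{2,4}$, and hence in $C^1$. Since $Q\gtrsim\bk>0$, all estimates persist with a larger constant.
\end{proof}

\subsection{Approximation of a smooth surface}

For every small $h$, a smooth immersed surface has a quasi-uniform inscribed triangulation with $\simeq h^{-2}$ flat elements, which is a normal graph over the surface and whose angles are bounded below by an absolute constant. Delaunay triangulations of maximal $h$-separated sets have these properties; cf.\ \cite{chew}.
We assume from now on that $\sigma\ge\sigma_0$, where the absolute constant $\sigma_0$ is large enough to admit these meshes, their small perturbations, and the meshes of Section~5.

Inscribed polyhedra do not have the right energy in general. Following an idea of Dziuk \cite{dziuk}, we correct the vertices by a Ritz projection.

\begin{lemma}[Recovery surfaces]\label{lem:recovery}
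Let $\Sigma_0$ be any smooth immersed surface. For all large $N$ there is a parametric surface $\Gh$ of degree $r$ and of the same genus, with at most $N$ elements, such that $\eps\le CN^{-1/2}$ and
\[
  W_h(\Gh)\le W(\Sigma_0)+CN^{-1},\qquad
  |\mathsf v(\Gh)-\mathsf v(\Sigma_0)|+|\mathsf m(\Gh)-\mathsf m(\Sigma_0)|\le CN^{-1}.
\]
Its parametrization over $\Sigma_0$ converges to $X_0$ in $W^{1,\infty}$. Here $C$ also depends on $\Sigma_0$.
\end{lemma}

\begin{proof}
We start from an inscribed mesh as above with $h\simeq N^{-1/2}$. In this proof the constants depend on $\Sigma_0$.

\medskip\noindent
\emph{Case $r\ge2$.}
Let $\Gh$ be the degree-$r$ interpolant of the closest-point projection.
By interpolation theory \cite{demlow,yang}, it is a normal graph with $|d|\lesssim h^3$, $|\nabla d|+|\vn_h-\vn|\lesssim h^2$ and $|A_h-A|\lesssim h$.
Hence $\Lambda\lesssim1$ and $s\lesssim h$, the penalty term is $\mathcal O(h^2)$, and $|\tdel X+H\vn|\lesssim h$.
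Estimates \eqref{eq:liftingerror} and \eqref{eq:normalvar} give $-\int_{\Gh}\tdel X\cdot H\vn=\int H^2+\mathcal O(h^2)$.
Expanding $\norm{\tdel X+H\vn}_{L^2(\Gh)}^2=\mathcal O(h^2)$, we obtain $W_h^{\rm R}=W(\Sigma_0)+\mathcal O(h^2)$.
The estimates for $\mathsf v$ and $\mathsf m$ follow from \eqref{eq:graph}, \eqref{eq:total} and \eqref{eq:normalvar}.

\medskip\noindent
\emph{Case $r=1$.}
Write the inscribed polyhedron as $X_0+d_0\vn$, where $|d_0|\lesssim h^2$ and $|\nabla d_0|\lesssim h$.
Let $V$ be its piecewise linear space lifted to $\Sigma_0$, with nodal interpolant $I_h$.
Define $u\in V$ by
\[
  \int\nabla(d_0+u)\cdot\nabla\varphi=0\quad\forall\varphi\in V,\qquad\int(d_0+u)=0 .
\]
Duality gives $\norm u_2\lesssim h^2$.
On quasi-uniform meshes the Ritz projection is stable in $W^{1,\infty}$, so $\norm{\nabla u}_\infty\lesssim\norm{\nabla d_0}_\infty$ and $\norm u_{W^{1,\infty}}\lesssim h$. This is \cite[Theorem~3.2]{demlow}, whose proof is intrinsic and applies equally to immersions.

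Let $\Gh$ be the polyhedron
\[
  X:=X_0+d_0\vn+I_h(u\vn)=X_0+(d_0+u)\vn+\zeta,
  \qquad\zeta:=\sum_zu(z)\phi_z\,(\vn(z)-\vn).
\]
Interpolation gives $|\zeta|+h|\nabla\zeta|\lesssim h^3$. Since $\vn(z)\cdot\vn-1=\mathcal O(h^2)$ on $\omega_z$ and $\vn\cdot\partial_i\vn=0$, we also have $|\vn\cdot\partial_i\zeta|\lesssim h\norm u_{L^\infty(K)}$ on $K$.
In particular, $|\vn_h-\vn|\lesssim h$ and $\Lambda\lesssim1$, and $G_h=I+\mathcal O(h^2+|u|)$.
Set $\gamma_z:=\int_{\omega_z}(h^2+|u|)$, so that
\begin{equation}\label{eq:gamma}
  \sum_z\gamma_z\lesssim h^2,\qquad\sum_z\gamma_z^2/m_z\lesssim h^4 .
\end{equation}
We insert $X$ and $\varphi=\phi_z$ into the first identity of \eqref{eq:divformula}. With $|\nabla\phi_z|\lesssim h^{-1}$ and the definition of $u$, we get
\[
  \int_{\Gh}\dih(\phi_z\vn)=\int\bigl(\nabla(d_0+u)\cdot\nabla\phi_z+H\phi_z\bigr)+\mathcal O(\gamma_z)
  =\int_{\Gh}H\phi_z+\mathcal O(\gamma_z).
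\]
Lemma~\ref{lem:vertex} now shows that
\begin{equation}\label{eq:recoverynodal}
  c_z=\int_{\Gh}H\phi_z+\mathcal O(\gamma_z)\quad\text{for }c_z\in\{\vb_z\cdot\vn(z),\vartheta_z\},
  \qquad|\vb_z\times\vn(z)|\lesssim hm_z .
\end{equation}
By Jensen's inequality, $\sum_zm_z^{-1}(\int_{\Gh}H\phi_z)^2\le\int_{\Gh}H^2=4W(\Sigma_0)+\mathcal O(h^2)$.
With \eqref{eq:gamma}, this proves the claim for $W_h^{\rm C}$ and $W_h^{\rm J}$.

For $W_h^{\rm D}$, set $\mathbf G:=I_h(H\vn)$.
By \eqref{eq:recoverynodal}, $|\vb_z-\int_{\Gh}\mathbf G\phi_z|\lesssim hm_z$, and hence $\norm{\mathbf H_h-\mathbf G}_{L^2(\Gh)}\lesssim h$.
Furthermore,
\[
  \int_{\Gh}\mathbf H_h\cdot\mathbf G=\sum_zH(z)\,\vb_z\cdot\vn(z)=4W(\Sigma_0)+\mathcal O(h^2),
  \qquad\int_{\Gh}|\mathbf G|^2=4W(\Sigma_0)+\mathcal O(h^2).
\]
Expanding $\norm{\mathbf H_h-\mathbf G}_{L^2(\Gh)}^2$ proves the claim.
Finally, the area and the volume change by $\mathcal O(h^2+\norm u_1)=\mathcal O(h^2)$, and $\mathsf M(\Gh)=\sum_z\vartheta_z=\int H+\mathcal O(h^2)$.
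\end{proof}

\subsection{Convergence of the discrete minimizers}

Let $\mathcal A_g(N,\eps_N)$ be the set of parametric surfaces of degree $r$ and genus $g$ that satisfy Assumption~\ref{ass:shape}, have at most $N$ elements, and have resolution $\eps\le\eps_N$. The discrete problem is
\begin{equation}\label{eq:discrete-problem}
  \text{minimize }W_h\text{ over }\mathcal A_g(N,\eps_N).
\end{equation}
For $\eps_N\le\eps_0$, this set is compact modulo translations and dilations, and $W_h$ is continuous on it. A minimizer therefore exists whenever the set is not empty.

\begin{theorem}[Convergence in every genus]\label{thm:main}
Let $g\ge0$. There are constants $C$ and $C_g$, depending only on $\sigma$, $r$, $\beta$ and $g$, such that the following statements hold.
\begin{enumerate}
\item[(i)] Every parametric surface of genus $g$ satisfies
\[
  W_h(\Gh)\ge\wg_g-C\eps^2 .
\]
\item[(ii)] If $N$ is large and $C_gN^{-1/2}\le\eps_N\le\eps_0$, then \eqref{eq:discrete-problem} has a solution $\Gamma_N$, and
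\[
  \wg_g-C\eps_N^2\le W_h(\Gamma_N)\le\wg_g+CN^{-1}.
\]
\item[(iii)] Suppose in addition that $g\ge1$ and $\eps_N\to0$. Then every subsequence of $(\Gamma_N)$ has a further subsequence that, after composition with M\"obius maps into $\mathbb S^3$, converges in Hausdorff distance to a smooth embedded Willmore minimizer of genus $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\wg_g<8\pi$ and $W_h\ge0$, statement (i) is trivial if $W_h\ge8\pi$ or $\eps>\eps_0$. Otherwise it follows from \eqref{eq:main-energy} and $W(\Sigma)\ge\wg_g$.
Statement (ii) follows from (i) and Lemma~\ref{lem:recovery}, applied to a smooth minimizer.

For (iii), let $h_N$ and $\Lambda_N$ be the mesh size and curvature of $\Gamma_N$, and let $\Sigma_N$ be the surface provided by Theorem~\ref{thm:comparison}.
By (ii), $W(\Sigma_N)\to\wg_g$.
Theorem~\ref{thm:smooth}(ii) gives M\"obius maps $\mu_N$ and a smooth minimizer $\Sigma_*\subset\mathbb S^3$ such that $\mu_N(\Sigma_N)\to\Sigma_*$ along a subsequence.
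We can write
\[
  \mu_N(x)=O_N\,\iota\bigl((x-x_N)/t_N\bigr),\qquad O_N\in O(4),\quad x_N\in\R^3,\quad t_N>0,
\]
where $\iota$ is the inverse stereographic projection, and we may assume that $O_N\to O$.
The Lipschitz constant of $\mu_N$ is $2/t_N$. By \eqref{eq:main-close}, it remains to show that $h_N/t_N\to0$.

If this fails, then $\Lambda_Nt_N\le\eps_Nt_N/h_N\to0$ along a subsequence.
Choose $x\in\R^3$ with $O\iota(x)\in\Sigma_*$, and points of $(\Sigma_N-x_N)/t_N$ that converge to $x$.
By \eqref{eq:main-reg}, the oscillation of the normal tends to zero on intrinsic balls of any fixed radius around these points.
The rescaled surfaces thus contain graphs with vanishing slope over arbitrarily large discs, and their limit contains a plane.
Then $\Sigma_*$ contains a round sphere, which is impossible for a connected embedded surface of positive genus.
\end{proof}

\begin{remark}[Penalized form]
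The constraint on $\eps$ can be moved into the energy. If $\lambda$ is at least the constant in Theorem~\ref{thm:main}(i), then the infimum of $W_h+\lambda\eps^2$ over all shape-regular surfaces of genus $g$ with at most $N$ elements lies in $[\wg_g,\wg_g+C(1+\lambda)N^{-1}]$ for large $N$.
\end{remark}

\begin{corollary}[Distance to the Clifford torus]\label{cor:clifford}
Let $g=1$ and $\eps_N=LN^{-1/2}$ with a fixed $L\ge C_1$, and normalize $\Gamma_N$ to unit area.
For large $N$, the Hausdorff distance from $\Gamma_N$ to a suitable M\"obius image of the Clifford torus is at most $C(L)N^{-1/2}$.
\end{corollary}

\begin{proof}
It suffices to prove such a bound along a subsequence of any given sequence of minimizers with $N\to\infty$.
Unit area implies $Nh_N^2\ge1$, so $\Lambda_N\le L$.
Theorems~\ref{thm:comparison} and~\ref{thm:main} give
\[
  h_N\le CN^{-1/2},\qquad\norm{A_{\Sigma_N}}_{L^4}\le C,\qquad W(\Sigma_N)\le2\pi^2+CN^{-1}.
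\]
By Langer's theorem \cite{langer}, immersions with bounded area and bounded $\norm A_{L^4}$ subconverge, after translation and reparametrization, in $C^1$ and as local graphs weakly in $W^{2,4}$.
The limit $T$ satisfies $W(T)\le2\pi^2$, so it is a M\"obius image of the Clifford torus.
The implicit function theorem provides M\"obius maps $\mu_N\to\operatorname{id}$ such that $\mu_N(\Sigma_N)$ is the normal graph over $T$ of a function $u_N$ that is orthogonal to the normal components of conformal Killing fields, with $\norm{u_N}_{C^1}\to0$.
The Willmore integrand of a graph is a quadratic polynomial in $\nabla^2u$ whose coefficients depend smoothly on $(u,\nabla u)$.
Taylor expansion and Theorem~\ref{thm:smooth}(iii) therefore give
\[
  CN^{-1}\ge W(\mu_N(\Sigma_N))-2\pi^2\ge\bigl(c-C\norm{u_N}_{C^1}\bigr)\norm{u_N}_{H^2}^2 .
\]
Hence $\norm{u_N}_{L^\infty}\le CN^{-1/2}$. By \eqref{eq:main-close}, $\Gamma_N$ lies within Hausdorff distance $CN^{-1/2}$ of $\mu_N^{-1}(T)$.
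\end{proof}

%=======================================================================
\section{A benchmark on the sphere}
%=======================================================================
Divide each face of the octahedron $|x_1|+|x_2|+|x_3|=1$ into $j^2$ congruent triangles, and project the vertices radially onto $\mathbb S^2$.
The resulting polyhedra $P_j$ are quasi-uniform, with $N=8j^2$ elements and $\eps\lesssim j^{-1}$.

\begin{proposition}[Sharpness]\label{prop:sharp}
We have $W_h^{\rm C}(P_1)=4\sqrt3$, and $W_h^{\rm C}(P_j)\le4\pi-7j^{-2}$ for large $j$.
\end{proposition}

Thus the order $\eps^2$ in Theorems~\ref{thm:comparison} and~\ref{thm:main} cannot be improved, and neither can the rate $N^{-1}$. Since $4\sqrt3<4\pi$, the restriction on $\eps$ in \eqref{eq:discrete-problem} cannot be dropped.

\begin{proof}
The area is homogeneous of degree two in the vertices, so $\sum_z\vb_z\cdot z=2|P_j|$. As $|z|=1$, this implies
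\begin{equation}\label{eq:sphere}
  W_h^{\rm C}(P_j)=|P_j|+\frac14\sum_zm_z\Bigl|\frac{\vb_z}{m_z}-2z\Bigr|^2 .
\end{equation}
For $j=1$ the sum vanishes by symmetry, and $|P_1|=4\sqrt3$.

We estimate the sum for large $j$.
The tangential part of $\vb_z/m_z$ is $\mathcal O(j^{-1})$ by \eqref{eq:vertex}.
Since $(z-y)\cdot z=\frac12|z-y|^2$ on $\mathbb S^2$, the cotangent formula shows that $\vb_z\cdot z$ is twice the circumcentric dual area of $z$.
Suppose that $z$ is not one of the six corners. Its star consists of two groups of three triangles. Up to a relative error $\mathcal O(j^{-1})$, the triangles of each group are congruent and meet $z$ with their three different angles.
The dual area is therefore $m_z(1+\mathcal O(j^{-1}))$, and $\vb_z/m_z-2z=\mathcal O(j^{-1})$.
If $z$ is interior to a face of the octahedron, the stencil is centrally symmetric. Then $\vb_z/m_z$ is a smooth even function of the step $1/j$, and the bound improves to $\mathcal O(j^{-2})$.
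At a corner, the star consists asymptotically of four right isosceles triangles with legs $1/j$. There $m_z=\frac23j^{-2}+\mathcal O(j^{-3})$ and $\vb_z/m_z=3z+\mathcal O(j^{-1})$.
Summing, we find that the last term of \eqref{eq:sphere} is $j^{-2}+\mathcal O(j^{-3})$.

It remains to bound the area.
Let $K$ have circumradius $R_K$, and let $\ell_K^2$ be the sum of its squared side lengths.
On $K$ we have $x\cdot\vn_h=(1-R_K^2)^{1/2}$, and the mean of $1-|x|^2$ is $\ell_K^2/12$.
The radial projection of $K$ therefore has area
\[
  \int_K\frac{x\cdot\vn_h}{|x|^3}=|K|\Bigl(1+\frac{\ell_K^2}8-\frac{R_K^2}2+\mathcal O(j^{-4})\Bigr).
\]
At a point $x$ of the positive face, the tangential parts of the edge directions $e_1-e_2$ and $e_1-e_3$ have scalar product $1-(x_1-x_2)(x_1-x_3)/|x|^2\ge0$.
By symmetry, all angles of $P_j$ are at most $\pi/2+\mathcal O(j^{-1})$, which gives $8R_K^2\le\ell_K^2+\mathcal O(j^{-3})$.
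Using $\ell_K^2\ge4\sqrt3|K|$ and the Cauchy-Schwarz inequality, we obtain
\[
  4\pi-|P_j|\ge\frac{\sqrt3}4\sum_K|K|^2-Cj^{-3}\ge\frac{\sqrt3\,\pi^2}2j^{-2}-Cj^{-3}.
\]
The claim follows because $\sqrt3\,\pi^2/2>8.5$.
\end{proof}

%=======================================================================
\section{Extensions to membrane energies}
%=======================================================================
Theorem~\ref{thm:comparison} needs neither an energy threshold nor the existence of a smooth minimizer. It therefore applies to models in which minimizing sequences may degenerate.
Let $\Phi:\R^2\to\R$ be locally Lipschitz with $\Phi(\mathsf v,\mathsf m)\ge-C(1+|\mathsf v|+|\mathsf m|)$, and set
\[
  \mathcal F:=W+\Phi(\mathsf v,\mathsf m),\qquad\mathcal F_h:=W_h+\Phi(\mathsf v,\mathsf m).
\]
At fixed area, this class contains the Helfrich energy $\frac14\int_\Sigma(H-c_0)^2$ with any spontaneous curvature $c_0$ \cite{helfrich}. It also allows a pressure term, area-difference elasticity, and a penalized volume constraint.
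Let $\mathfrak f_g$ be the infimum of $\mathcal F$ over smooth immersions of genus $g$. It is finite, since $|\mathsf v|\le C$ and $|\mathsf m|\le2W^{1/2}$.
In this section we assume that
\begin{equation}\label{eq:regime}
  \eps_N\to0,\qquad N^{1/2}\eps_N\to\infty .
\end{equation}

\begin{corollary}[Helfrich-type energies]\label{cor:helfrich}
The minima $\mathfrak f_{g,N}$ of $\mathcal F_h$ over $\mathcal A_g(N,\eps_N)$ converge to $\mathfrak f_g$, and $\mathfrak f_{g,N}\ge\mathfrak f_g-C\eps_N^2$ for large $N$.
If $\mathfrak f_g$ is attained by a smooth immersion, then also $\mathfrak f_{g,N}\le\mathfrak f_g+CN^{-1}$.
\end{corollary}

\begin{proof}
Let $\Gh$ be admissible with $\mathcal F_h(\Gh)\le\mathfrak f_g$, and let $\Sigma$, $S$ and $Q$ be as in Theorem~\ref{thm:comparison}.
By \eqref{eq:main-energy} and \eqref{eq:main-vm}, $|\mathsf v(\Gh)|+|\mathsf m(\Gh)|\lesssim1+Q$.
The lower bound on $\Phi$ then implies $Q\le C$, so the arguments of $\Phi$ stay in a bounded set. Consequently,
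\[
  \mathfrak f_g\le\mathcal F(\Sigma)\le\mathcal F_h(\Gh)-S^2+C\eps S+C\eps^2\le\mathcal F_h(\Gh)+C\eps^2 .
\]
The upper bounds follow from Lemma~\ref{lem:recovery}, applied to an almost minimizer or to a minimizer. By \eqref{eq:regime}, the recovery surfaces are admissible for large $N$.
\end{proof}

For the last result, we identify a surface with its oriented varifold, that is, with the image of its area measure in $\R^3\times\mathbb S^2$ under position and normal. We metrize the finite measures by the bounded Lipschitz distance.
Let $\overline W_g$ be the lower semicontinuous envelope of the restriction of $W$ to smooth immersions of genus $g$.

\begin{corollary}[$\Gamma$-convergence]
The energies $W_h$, restricted to $\mathcal A_g(N,\eps_N)$ and extended by $+\infty$, $\Gamma$-converge to $\overline W_g$.
\end{corollary}

\begin{proof}
Let admissible surfaces $\Gamma_N$ of bounded energy converge to a measure $\mathbf V$.
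Their areas are bounded, so $h_N\lesssim\eps_N|\Gamma_N|^{1/2}\to0$.
By Theorem~\ref{thm:comparison}, the smooth surfaces $\Sigma_N$ also converge to $\mathbf V$, and
$\overline W_g(\mathbf V)\le\liminf W(\Sigma_N)\le\liminf W_h(\Gamma_N)$.
Recovery sequences are obtained from Lemma~\ref{lem:recovery} by a diagonal argument.
\end{proof}

%=======================================================================
\section{Conclusions}
%=======================================================================
On shape-regular meshes, the three classical polyhedral bending energies, and the reconstructed-Laplacian energy with any $\beta>0$, can fall below the Willmore energy of a nearby smooth surface only by $\mathcal O(\eps^2)$.
With $\eps_N$ a sufficiently large multiple of $N^{-1/2}$, this gives
\[
  \Bigl|\min_{\mathcal A_g(N,\eps_N)}W_h-\wg_g\Bigr|\lesssim N^{-1}
\]
in every genus, and the minimizers converge in the sense of Theorem~\ref{thm:main}.

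Shape regularity and resolution are constraints of the discrete problem; we do not claim that unconstrained minimizers satisfy them, and \cite{chen} and Proposition~\ref{prop:sharp} show that some restriction is necessary.
Sharpness has been proved only for $W_h^{\rm C}$. For $r\ge3$ we expect a higher order, which the present argument does not give.
We have also not addressed algorithms for computing the discrete minimizers.

\appendix
%=======================================================================
\section{Technical lemmas}
%=======================================================================

\begin{lemma}[Local graphs]\label{lem:graphs}
Assume \eqref{eq:normalization}. There is $r_0\simeq1$ such that every $x_0\in M$ has a neighborhood that $X$ maps homeomorphically onto the graph of a Lipschitz function $f$ over a planar disc of radius $r_0$ centered at $X(x_0)$. Moreover, almost everywhere,
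\begin{equation}\label{eq:f}
  |\nabla f|\le1/5,\qquad|\nabla f(y)-\nabla f(y')|\lesssim|y-y'|+h .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda=1$, the oscillation of $\vn_h$ on the patch of elements touching $K$ is at most $Ch_K$.
By shape regularity, this patch contains all points within distance $ch_K$ of $K$.
Following a shortest path in steps of this length, we obtain
\begin{equation}\label{eq:osc}
  |\vn_h(x)-\vn_h(x')|\lesssim\dist_{\Gh}(x,x')+h .
\end{equation}
Choose coordinates in which $e_3$ is the normal of an element at $x_0$.
For small $r_0$ and $\eps_0$, we have $|\vn_h-e_3|\le1/10$ on the intrinsic ball of radius $2r_0$ around $x_0$.
On this ball, the projection along $e_3$ preserves the orientation of each element, so it is a local homeomorphism away from the vertices.
It enlarges angles by a factor of less than $1.1$. At a vertex, the projected angles thus add up to a positive multiple of $2\pi$ that is smaller than $4\pi$, and the projection is a local homeomorphism there too.
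Radial segments of length $r_0$ lift to paths of length less than $2r_0$. These lifts define a continuous inverse on the disc, and hence the function $f$.
Estimate \eqref{eq:f} follows from \eqref{eq:osc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reference}]
\emph{Step 1: Construction.}
Fix a smooth radial function $\chi\ge0$ on $\R^3$ with support in the unit ball, $\int_{\R^3}\chi=1$ and $\chi(0)>0$.
For a graph $f$ as in Lemma~\ref{lem:graphs}, let $U_f$ be the convolution of the indicator function of its subgraph with $h^{-3}\chi(\cdot/h)$. We consider the level set $\{U_f=1/2\}$ over the disc of radius $r_0/2$.

Fix $R\ge1$, $R\simeq1$, such that all elements have diameter at most $Rh/4$.
Let $\mathsf D$ be a disc of radius $Rh$ with center in the disc of radius $r_0/2$. Let $l$ be the affine function with the same mean and the same mean gradient as $f$ on $2\mathsf D$, and set
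\[
  \alpha:=h^{-2}\norm{\nabla(f-l)}_{L^2(2\mathsf D)} .
\]
By \eqref{eq:f} and the Poincar\'e inequality,
\begin{equation}\label{eq:fl}
  \alpha\lesssim1,\qquad
  |f-l|+h|\nabla(f-l)|\lesssim h^2\ \text{ on }2\mathsf D,\qquad
  \norm{f-l}_{L^2(2\mathsf D)}\lesssim h^3\alpha .
\end{equation}
The region between the two graphs has volume at most $Ch^4\alpha$. Hence $|D^i(U_f-U_l)|\lesssim h^{1-i}\alpha$ over $\mathsf D$ for $i\le4$.
Since $\chi$ is radial, $U_l=\Psi(d_l/h)$, where $d_l$ is the signed distance to the graph of $l$, and $\Psi$ is a fixed nonincreasing function with $\Psi(0)=1/2$ and $\Psi'(0)<0$.
After rescaling by $h$, the function $U_f$ is thus a perturbation of size $\mathcal O(h\alpha)$ in $C^4$ of a nondegenerate planar profile.
By the implicit function theorem, $\{U_f=1/2\}$ is the graph of a smooth function $f_0$ with
\begin{equation}\label{eq:f0}
  |D^i(f_0-l)|\lesssim h^{2-i}\alpha\quad\text{on }\mathsf D,\qquad 0\le i\le3 .
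\end{equation}
In particular, this graph satisfies $|A|+h|\nabla A|\lesssim\alpha\lesssim1$, and it lies within distance $Ch^2$ of the graph of $f$.

For $x\in M$, let $X_0(x)$ be the closest point to $X(x)$ on the graph of $f_0$, and let $d(x)$ be the signed distance.
Within distance $h$ of $X(x)$, the function $U_f$ is determined by the oriented intrinsic ball of radius $4h$ around $x$. So $X_0(x)$ and $d(x)$ do not depend on the choice of the graph.
In the graph coordinates of $f$ and $f_0$, the map $X(x)\mapsto X_0(x)$ is Lipschitz with derivative $I+\mathcal O(h)$, and hence locally bi-Lipschitz.
Pulling back the smooth structures of the graphs of $f_0$ makes $X_0$ a smooth immersion with $X=X_0+d\vn$.

\medskip\noindent
\emph{Step 2: Estimates.}
We have $|d|\le|f-f_0|$ and $|\nabla d|\simeq|\vn_h-\vn|\lesssim|\nabla(f-f_0)|+|d|$.
Thus \eqref{eq:fl} and \eqref{eq:f0} give $\kappa_0\lesssim1$. They also bound the $L^2$-norm of $h^{-1}|\nabla d|+h^{-2}|d|$ over $\frac34\mathsf D$ by $Ch\alpha$.

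To pass to elementwise maxima, let $\mathbf c$ be the value of $\vn$ at a point of $K$.
Then $|\vn_h-\mathbf c|\simeq h_K^{-1}|D(\mathbf c\cdot F_K)|$ is comparable to the modulus of a polynomial, so
\[
  \norm{\nabla d}_{L^\infty(K)}\lesssim h_K^{-1}\norm{\nabla d}_{L^2(K)}+h\norm A_{L^\infty(K)} .
\]
In addition, $\norm d_{L^\infty(K)}\lesssim h_K^{-1}\norm d_{L^2(K)}+h\norm{\nabla d}_{L^\infty(K)}$.
Since $\nabla f$ is a Lipschitz function of $\vn_h$, the Poincar\'e inequality for $\xi$ now gives
\[
  \norm{\kappa_0}_{L^2(\frac12\mathsf D)}\lesssim h\alpha
  \lesssim h^{-1}\norm{\vn_h-\xi}_{L^2(2\mathsf D)}+\norm{\nabla\xi}_{L^2(2\mathsf D)} .
\]
We center the discs at a maximal $(Rh/4)$-separated subset of $M$. The sets $\frac12\mathsf D$ then cover $M$, and the sets $2\mathsf D$ have bounded overlap by Lemma~\ref{lem:graphs}. Summation proves \eqref{eq:kappa0}.
\end{proof}

\begin{lemma}[Uniform elliptic estimates]\label{lem:elliptic}
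Let $\Sigma_0$ be a smooth closed immersed surface with $|A|\le C_0$, and let $-\Delta w+w=F$ with $F\in L^\infty$. Denote by $\norm F_{-1,p}$ the norm of $F$ in the dual of $W^{1,p'}$.
With constants that depend only on $C_0$ and $p$,
\begin{align}
  \norm{\nabla w}_p&\lesssim\rho^{-1}\norm w_p+\rho\norm{\Delta w}_p,&&1\le p\le\infty,\quad0<\rho\le1,\label{eq:E1}\\
  \norm w_{W^{2,p}}&\lesssim\norm F_p,\qquad\norm w_{W^{1,p}}\lesssim\norm F_{-1,p},&&1<p<\infty,\label{eq:E2}\\
  \norm w_\infty&\lesssim\norm F_{-1,\infty}.\label{eq:E3}
\end{align}
\end{lemma}

\begin{proof}
Intrinsic balls of a radius depending only on $C_0$ are graphs with bounded second derivatives. In these charts, $\Delta$ is uniformly elliptic and the metric coefficients are uniformly Lipschitz.
We sum the standard interior estimates (see, e.g., \cite{gilbarg}) over coverings with bounded overlap.
On balls of radius $\simeq\rho$, the bound $C|x-y|^{-1}$ for the gradient of the local Green function gives \eqref{eq:E1}.
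On balls of fixed radius, the Calder\'on-Zygmund estimates give \eqref{eq:E2} with an additional term $\norm w_p$ on each right-hand side.

By the maximum principle, symmetry and interpolation, $(1-\Delta)^{-1}$ is a contraction on $L^p$ for $1\le p\le\infty$. This proves the first part of \eqref{eq:E2}.
Together with \eqref{eq:E1}, it also shows that $(1-\Delta)^{-1}$ maps $L^{p'}$ boundedly into $W^{1,p'}$.
By duality, $\norm w_p\lesssim\norm F_{-1,p}$ for $1<p\le\infty$, which proves the remaining claims.
\end{proof}

\end{document}
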